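\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\gr}{\mathbb{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\Surv}{\mathcal{S}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\weaklyto}{\stackrel{\mathrm{w}}{\to}}
\newcommand{\Probto}{\stackrel{\Prob}{\to}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\erf}{erf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
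\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Biggins' martingales at complex boundary parameters]{Biggins' martingales at complex boundary parameters: stable fluctuations without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Biggins' martingale $(Z_n)$ at a complex boundary parameter with characteristic index $\alpha\in(1,2)$. Iksanov, Kolesko and Meiners found stable-like fluctuations of order $n^{-1/(2\alpha)}$ there, under assumptions that include a second moment. We prove that the fluctuations are stable-like whenever the martingale converges, with a deterministic norming and with no further moment or non-lattice assumption. Under the usual $L\log^2L$ condition for the derivative martingale, we also find the exact thresholds. The martingale converges if and only if $\E[|Z_1|^\alpha]<\infty$, and the fluctuations have order $n^{-1/(2\alpha)}$ if and only if $\E[|Z_1|^\alpha\log_+|Z_1|]<\infty$. Between the two thresholds lies a slower regime, for which we compute the norming, the limit law and the tail of the martingale limit.
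\smallskip

\noindent{\bf Subclass:} MSC 60J80 $\cdot$ MSC 60F05
\end{abstract}

\maketitle

\section{Introduction}

In a branching random walk on the real line, each particle is replaced after one unit of time by finitely many children, whose displacements form an independent copy of a fixed point process. The Laplace transform of the $n$th generation at $\lambda\in\C$, divided by its mean, is Biggins' martingale $Z_n(\lambda)$. Biggins \cite{Big92} proved that it converges on an open set $\Lambda\subseteq\C$. Kolesko and Meiners \cite{KM} proved convergence, under a moment condition, on the part $\partial\Lambda^{(1,2)}$ of the boundary on which the characteristic index $\alpha$ lies in $(1,2)$.

Iksanov, Kolesko and Meiners \cite{IKM} set out to describe the fluctuations of $Z_n(\lambda)$ around its limit in all cases of convergence. They found a Gaussian and an extremal regime inside $\Lambda$, and a stable regime on $\partial\Lambda^{(1,2)}$. Their theorem on the stable regime needs considerably more than convergence. It requires a moment of order larger than $\alpha$, a second moment at another parameter, and a non-lattice condition.

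The present paper removes these assumptions. We show that on $\partial\Lambda^{(1,2)}$, convergence of the martingale alone implies stable-like fluctuations. Their order, however, need not be the one found in \cite{IKM}. Under the standard condition for non-degeneracy of the derivative martingale, we determine exactly when $Z_n(\lambda)$ converges, and we compute the order in every case.

\section{Model description and main results}

\subsection{Model description and known results}

\subsubsection*{The model}
Let $\mathcal Z$ be a point process on $\R$ whose number of points $N$ is a.s.\ finite and satisfies $\E[N]>1$. Consider the branching random walk with reproduction law $\mathcal Z$, started from one particle at $0$. We write $\Gen$ for the set of individuals, $|u|$ for the generation of $u$ and $S(u)$ for its position. The first generation is labelled $1,\dots,N$. Let $\F_n$ be the $\sigma$-field generated by the first $n$ generations, let $\F_\infty=\sigma(\bigcup_n\F_n)$, and let $\Surv$ be the survival event.

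Put $m(\lambda)=\E[\sum_{|u|=1}e^{-\lambda S(u)}]$. We fix $\lambda=\theta+\imag\eta$ with $m(\theta)<\infty$ and $m(\lambda)\neq0$, and set
\[
L(u)=\frac{e^{-\lambda S(u)}}{m(\lambda)^{|u|}},\qquad Z_n=Z_n(\lambda)=\sum_{|u|=n}L(u),\qquad \xi=Z_1-1 .
\]
If $\xi=0$ a.s., the martingale is constant, and we exclude this case. Our only other standing assumption is the boundary condition of \cite{IKM}: for some $\alpha\in(1,2)$,
\begin{equation}\tag{C}\label{C}
\E\Big[\sum_{|u|=1}|L(u)|^\alpha\Big]=1\quad\text{and}\quad \E\Big[\sum_{|u|=1}|L(u)|^\alpha\log|L(u)|\Big]=0 .
\end{equation}
For $z\in\C^*=\C\setminus\{0\}$ let $x(z)=-\alpha\log|z|$, and define
\[
V(u)=x(L(u)),\qquad W_n=\sum_{|u|=n}e^{-V(u)},\qquad \sigma^2=\E\Big[\sum_{|u|=1}V(u)^2e^{-V(u)}\Big]\in(0,\infty].
\]

\subsubsection*{The random time}
By \cite[Proposition 2.1 and Theorems 3.1 and 6.2]{ABM}, there is a finite $\F_\infty$-measurable variable $D\ge0$ with $\{D>0\}=\Surv$ a.s.\ such that
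\begin{equation}\label{eq:D}
D=\sum_{|u|=n}|L(u)|^\alpha[D]_u\quad\text{a.s.\ for every } n .
\end{equation}
Here $[\,\cdot\,]_u$ denotes the same functional of the subtree rooted at $u$. Moreover, every nonnegative solution of the distributional version of \eqref{eq:D} with $n=1$ has the law of $cD$ for some $c\ge0$. These results need only our standing assumptions.

Some of our statements use the condition
\begin{equation}\tag{A}\label{A}
\E[W_1\log_+^2W_1]<\infty .
\end{equation}
In our setting, \eqref{A} implies $\sigma^2<\infty$ and the other moment condition of A\"id\'ekon and Shi \cite{AS}, see Lemma \ref{Lem:moments}. The derivative martingale $\sum_{|u|=n}V(u)e^{-V(u)}$ then converges a.s.\ to a limit $D_\infty$ that is positive on $\Surv$ \cite{Aid,BK04}, and we may take $D=D_\infty$. If $\sigma^2<\infty$, then \eqref{A} is also necessary for $D_\infty$ to be non-degenerate \cite{Chen}.

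\subsubsection*{Invariant L\'evy measures}
Let $\gr$ be the smallest closed subgroup of $\C^*$ that a.s.\ contains all $L(u)$. Let $\cN$ be the set of non-zero L\'evy measures $\nu$ on $\C$ such that $\nu(\gamma B)=|\gamma|^{-\alpha}\nu(B)$ for all $\gamma\in\gr$ and all Borel sets $B$. We write $\nu(\phi)=\int\phi\,\dd\nu$ and
\[
\chi(w)=|w|^2\wedge|w|,\quad \kappa(w)=1-e^{\imag\Real w}+\imag\Real w,\quad \Psi_\nu(z)=\int\kappa(zw)\,\nu(\dd w).
\]
Let $\cC$ be the class of continuous $\phi:\C\to\C$ for which $|\phi|$ is bounded by a multiple of $\chi$. For $\nu\in\cN$, let $(X^\nu_t)_{t\ge0}$ be a L\'evy process, independent of $\F_\infty$, with $\E[\exp(\imag\Real(zX^\nu_t))]=\exp(-t\Psi_\nu(z))$.

If $\gr=\C^*$, then $\cN$ consists of the positive multiples of the rotation invariant measure $\nu^\circ$ with $\nu^\circ(|w|>r)=r^{-\alpha}$. The process $X^{\nu^\circ}$ is isotropic $\alpha$-stable.

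\subsubsection*{Known results}
By \cite[Theorem 2.1]{KM}, $Z_n$ converges to a limit $Z$ if $\E[|Z_1|^\alpha\log_+^{2+\varepsilon}|Z_1|]<\infty$ for some $\varepsilon>0$. Theorems 2.8 and 2.9 of \cite{IKM} assume that
\begin{equation}\label{eq:IKM}
\E[Z_1(\theta)^p]<\infty,\qquad \E[Z_1(q\theta)^2]<\infty,\qquad \{|\gamma|:\gamma\in\gr\}=(0,\infty)
\end{equation}
for some $p\in(\alpha,2]$ and $q\in(\alpha/2,1)$. The first theorem states that $|\gamma|^{-\alpha}\Prob(\gamma Z\in\cdot)$ converges vaguely to some $\nu\in\cN$ as $\gamma\to0$ in $\gr$. The second states that, for certain $a_n\in\gr$ with $|a_n|^\alpha=\sqrt n$,
\begin{equation}\label{eq:IKMlimit}
\Law(a_n(Z-Z_n)\,|\,\F_n)\weaklyto\Law(X^\nu_{c_*D_\infty}\,|\,\F_\infty)\text{ in probability},\qquad c_*=\sqrt{\tfrac{2}{\pi\sigma^2}} .
\end{equation}
This means that the conditional expectations of every bounded continuous function converge in probability.

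\subsection{Main results}

The following example shows what the results say in the simplest model.

\begin{example}[Gaussian increments]
Let $\E[N]=2$, and let the displacements be i.i.d.\ standard normal and independent of $N$. Put $\vartheta=\sqrt{2\log2}$. Condition \eqref{C} holds for $\theta\in(\vartheta/2,\vartheta)$ and $|\eta|=\vartheta-\theta$, with $\alpha=\vartheta/\theta$. Here \eqref{eq:IKM} forces $\E[N^2]<\infty$.

Since $\E[Z_1\,|\,N]=N/2$, Theorem \ref{Thm:conv}(a) below shows that convergence of $Z_n$ implies $\E[N^p]<\infty$ for $p<\alpha$, and hence \eqref{A}. Our theorems therefore give the following for every law of $N$.
\begin{itemize}
\item The martingale converges if and only if $\E[N^\alpha]<\infty$, and its fluctuations are then stable-like.
\item Their order is $n^{-1/(2\alpha)}$ if and only if $\E[N^\alpha\log_+N]<\infty$.
\item If $\Prob(N>t)\asymp t^{-\alpha}(\log t)^{-1-\beta}$ with $\beta\in(0,1)$, their order is $n^{-\beta/(2\alpha)}$.
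\end{itemize}
\end{example}

\subsubsection*{Convergence}

\begin{theorem}\label{Thm:conv}
\begin{enumerate}[\rm(a)]
\item If $(Z_n)$ is tight, then it converges a.s.\ and in $L^p$ for every $p\in[1,\alpha)$.
\item If $\E[|Z_1|^\alpha]<\infty$, then $(Z_n)$ converges.
\item If \eqref{A} holds and $(Z_n)$ converges, then $\E[|Z_1|^\alpha]<\infty$.
\end{enumerate}
\end{theorem}

By (a), convergence in law, a.s.\ and in mean are equivalent, so we simply say that $(Z_n)$ converges.

\subsubsection*{Fluctuations whenever the martingale converges}
Our main result does not assume \eqref{A}, and it allows $\sigma^2=\infty$.

\begin{theorem}\label{Thm:main}
Suppose that $(Z_n)$ converges, with limit $Z$. Then there are positive constants $a_n\to\infty$ with the following property. Every subsequence has a further subsequence along which, for some $\nu\in\cN$,
\begin{equation}\label{eq:main}
\Law(a_n(Z-Z_n)\,|\,\F_n)\weaklyto\Law(X^\nu_D\,|\,\F_\infty)\quad\text{in probability.}
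\end{equation}
If $\gr=\C^*$, the $a_n$ can be chosen so that \eqref{eq:main} holds along the whole sequence, with $\nu=\nu^\circ$.
\end{theorem}

For $\gr\ne\C^*$, the subsequences allow for log-periodic corrections and for a slowly changing angular part of the L\'evy measure. Theorem \ref{Thm:explicit} describes the whole sequence for every $\gr$ when \eqref{A} holds.

\subsubsection*{Tails and explicit norming}
Suppose now that \eqref{A} holds and $\E[|\xi|^\alpha]<\infty$. Put
\[
\Xi=\alpha\log_+|\xi|,\qquad \ell(y)=1+\E[|\xi|^\alpha(\Xi\wedge y_+)],\quad y\in\R .
\]
On $[0,\infty)$, the function $\ell$ is nondecreasing and concave, and $\ell(y)=o(y)$. It is bounded if and only if
\begin{equation}\tag{L}\label{L}
\E[|Z_1|^\alpha\log_+|Z_1|]<\infty .
\end{equation}
Let $\varrho$ be the Haar measure on $\gr$ with $\varrho(0\le x(\gamma)<y)\sim y$ as $y\to\infty$. For $w\in\C$ and $y\ge0$, define invariant L\'evy measures by
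\[
\nu^{[w]}(\phi)=\int|\gamma|^{-\alpha}\phi(\gamma w)\,\varrho(\dd\gamma),\qquad
\nu_y(\phi)=\frac2{\sigma^2}\E\big[(\Xi\wedge y)\,\nu^{[\xi]}(\phi)\big],\qquad \phi\in\cC .
\]

\begin{theorem}\label{Thm:tail}
Assume \eqref{A} and $\E[|Z_1|^\alpha]<\infty$. Then $\Prob(|Z|>t)\asymp t^{-\alpha}\ell(\log t)$ as $t\to\infty$. More precisely, the following holds for all $\phi\in\cC$ as $\gamma\to0$ in $\gr$.
\begin{enumerate}[\rm(a)]
\item If \eqref{L} holds, then $|\gamma|^{-\alpha}\E[\phi(\gamma(Z-1))]\to\nu(\phi)$ for some fixed $\nu\in\cN$.
\item If \eqref{L} fails, then $|\gamma|^{-\alpha}\E[\phi(\gamma(Z-1))]=\nu_{x(\gamma)}(\phi)+o(\ell(x(\gamma)))$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Thm:explicit}
Assume \eqref{A} and $\E[|Z_1|^\alpha]<\infty$. With $\nu$ from Theorem \ref{Thm:tail}(a), let
\[
\mu_n=\frac{c_*}{\sqrt n}\,\nu\ \text{ if \eqref{L} holds},\qquad
\mu_n=\frac2{\sigma^2}\E\Big[\erf\Big(\frac{\Xi}{\sigma\sqrt{2n}}\Big)\nu^{[\xi]}\Big]\ \text{ if \eqref{L} fails}.
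\]
Let $a_n\in\gr$ satisfy $|a_n|^\alpha\asymp\sqrt n/\ell(\sqrt n)$. Then $|a_n|^\alpha\mu_n(\chi)\asymp1$ and, for every $z\in\C$,
\begin{equation}\label{eq:explicit}
\E\big[e^{\imag\Real(za_n(Z-Z_n))}\,\big|\,\F_n\big]-\exp\big(-|a_n|^\alpha D_\infty\Psi_{\mu_n}(z)\big)\Probto0 .
\end{equation}
In particular, $n^{1/(2\alpha)}(Z-Z_n)$ is tight if and only if \eqref{L} holds.
\end{theorem}

The first condition in \eqref{eq:IKM} already implies \eqref{A} and \eqref{L}. Thus these two theorems contain Theorems 2.8 and 2.9 of \cite{IKM}. They also show that, under \eqref{A}, condition \eqref{L} is the exact moment condition for \eqref{eq:IKMlimit}. If \eqref{L} fails and $\gr=\C^*$, then $\nu^{[w]}=|w|^\alpha\nu^\circ$, and \eqref{eq:main} holds with $\nu=\nu^\circ$, $D=D_\infty$ and
\[
a_n^{-\alpha}=\frac2{\sigma^2}\,\E\Big[|Z_1-1|^\alpha\erf\Big(\frac{\alpha\log_+|Z_1-1|}{\sigma\sqrt{2n}}\Big)\Big].
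\]
When \eqref{A} fails, we have neither an explicit necessary and sufficient condition for convergence nor an explicit formula for $a_n$. The two regimes inside $\Lambda$ are not treated here.

\subsubsection*{Related literature}
The closest works are \cite{KM} and \cite{IKM}. Conditions for $L^p$-convergence at complex parameters are given in \cite{ILL}. The laws of $X^\nu_D$ appear as solutions of complex smoothing equations in \cite{MM}. The Seneta--Heyde norming of $W_n$ was found in \cite{AS} for finite variance and is studied in \cite{BM} for a stable spine. For recent work on additive martingale limits of branching Brownian motion, see \cite{CP}.

Skiredj and Berrada \cite{SB} study discounted marks on a branching random walk. They show, among other things, that an infinite critical moment makes the discounted marks unbounded, under a second moment condition on pairs of siblings. The proof of Theorem \ref{Thm:conv}(c) needs a statement of this kind under \eqref{A} instead.

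Several of our tools come from earlier work. The truncation in the proof of Theorem \ref{Thm:conv}(b) is that of \cite{KM}. The use of a Poisson equation for the associated random walk goes back to Durrett and Liggett \cite{DL}. In \cite{IKM} it is combined with the fact that bounded continuous harmonic functions of a recurrent walk are constant. We use superharmonic functions instead, for which Fatou's lemma replaces the moment assumptions. Multiplicative martingales, and norming constants defined through Laplace transforms, are classical, see \cite{ABM,BK97}. The further ingredient is Lemma \ref{Lem:stationary}, which shows without moment assumptions that a single generation is negligible in $Z-Z_n$.

\section{Preliminaries}

\subsection{Notation}
The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means that the ratio lies between two such constants. We write $\E_n$ and $\Prob_n$ for conditioning on $\F_n$, and $o_\Prob(1)$ for terms that tend to $0$ in probability. Sums and products over $j$ run over the first generation. We put $\delta=1-1/\alpha$. Since $1<\alpha<2$,
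\begin{equation}\label{eq:chi}
e^{x}\chi(e^{-x/\alpha}w)\le|w|^\alpha e^{-c|x-\alpha\log|w||},\qquad x\in\R,\ w\in\C^* .
\end{equation}
Also $|\kappa|\le2\chi$, and $|\kappa(zw)-\kappa(z'w)|\le C|z-z'|\chi(w)$ for $z,z'$ in a bounded set.

Let $\cN_1=\{\nu\in\cN:\nu(\chi)=1\}$. Invariance gives $\nu(|w|>r)\asymp r^{-\alpha}$ uniformly in $\nu\in\cN_1$. Hence $\cN_1$ is sequentially compact for convergence against all $\phi\in\cC$. The set $\{\Psi_\nu:\nu\in\cN_1\}$ is convex, and it is compact for locally uniform convergence.

\subsection{Background and results from the literature}

\subsubsection*{The associated random walk}
Let $(R_n)$ be the multiplicative random walk on $\gr$ with $R_0=1$ and $\E[f(R_1)]=\E[\sum_j|L(j)|^\alpha f(L(j))]$, and let $V_n=x(R_n)$. The many-to-one formula states that, for $f\ge0$,
\[
\E\Big[\sum_{|u|=n}f(V(u|_0),\dots,V(u|_n))\Big]=\E[e^{V_n}f(V_0,\dots,V_n)],
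\]
where $u|_k$ is the ancestor of $u$ in generation $k$. The step $V_1$ is centered by \eqref{C}, and it is non-degenerate because $\E[N]>1$. Moreover $\E[e^{\delta V_1}]=\E[\sum_j|L(j)|]<\infty$. For $y\ge0$, define the Green measure
\[
G(y,B)=\sum_{n\ge0}\Prob\Big(y+V_n\in B,\ \min_{k\le n}(y+V_k)\ge0\Big).
\]

\begin{lemma}\label{Lem:super}
Let $\varphi:\gr\to[0,\infty)$ be continuous with $\varphi(\gamma)\ge\E[\sum_j\varphi(\gamma L(j))]$ for all $\gamma\in\gr$. Then $\varphi(\gamma)=|\gamma|^\alpha\varphi(1)$.
\end{lemma}
\begin{proof}
The walk $(V_n)$ is recurrent by the Chung--Fuchs theorem, and the set $\{\gamma\in\gr:|x(\gamma)|\le1\}$ is compact. So $(R_n)$ is recurrent. As its steps generate $\gr$, it visits every non-empty open subset of $\gr$ infinitely often \cite[Chapter 3]{Rev}. The nonnegative supermartingale $|R_n|^{-\alpha}\varphi(R_n)$ converges a.s. Hence $|\gamma|^{-\alpha}\varphi(\gamma)$ is constant.
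\end{proof}

\subsubsection*{Exploring one individual at a time}
List $\Gen$ in breadth-first order as $u_1,u_2,\dots$, and let $\cH_k$ be generated by the reproduction of $u_1,\dots,u_k$. Then $u_{k+1}$ and $L(u_{k+1})$ are $\cH_k$-measurable, and
\[
M_k=\sum_{i\le k}L(u_i)[\xi]_{u_i}
\]
is a martingale. Terms beyond the end of a finite list are zero. The sequence $(Z_n-1)$ is a random subsequence of $(M_k)$.

The function equal to $t^2$ on $[0,1]$ and to $2t-1$ on $[1,\infty)$ is convex and lies between $\chi$ and $2\chi$. The convex Burkholder--Davis--Gundy inequality \cite{BDG}, applied to real and imaginary parts, therefore gives
\begin{equation}\label{eq:BDG}
\E\Big[\chi\Big(\sup_k|M'_k|\Big)\Big]\asymp\E\Big[\chi\Big(\Big(\sum_k|M'_k-M'_{k-1}|^2\Big)^{1/2}\Big)\Big]\le\sum_k\E[\chi(M'_k-M'_{k-1})]
\end{equation}
with absolute constants, for every complex martingale $M'$ with $M'_0=0$.

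Suppose that $Z_n\to Z$ in $L^1$, and put
\[
\zeta=Z-1,\qquad g(z)=1-\E[e^{\imag\Real(z\zeta)}]=\E[\kappa(z\zeta)].
\]
Then $\zeta-M_k$ is the finite sum of $L(u)[\zeta]_u$ over the unexplored children $u$ of $u_1,\dots,u_k$. Hence $M_k=\E[\zeta\,|\,\cH_k]$. Similarly $Z-Z_n=\sum_{|u|=n}L(u)[\zeta]_u$, which has conditional characteristic function $\prod_{|u|=n}(1-g(zL(u)))$. Both $1-g$ and $e^{-g}$ have modulus at most $1$, so
\begin{equation}\label{eq:cf}
\Big|\E_n[e^{\imag\Real(z(Z-Z_n))}]-\exp\Big(-\sum_{|u|=n}g(zL(u))\Big)\Big|\le C\sum_{|u|=n}|g(zL(u))|^2 .
\end{equation}

\subsubsection*{The critical Gibbs measure}
Assume \eqref{A}, and let $\mathcal R$ satisfy $\Prob(\mathcal R>r)=e^{-r^2/2}$ for $r\ge0$. By \cite[Theorem 1.1]{AS} and \cite[Theorem 1.2]{Mad}, for every bounded continuous $\phi$,
\begin{equation}\label{eq:meander}
\sqrt n\sum_{|u|=n}e^{-V(u)}\phi(V(u)/\sqrt n)\Probto c_*D_\infty\E[\phi(\sigma\mathcal R)] .
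\end{equation}
By \cite[Proposition A.3]{IKM},
\begin{equation}\label{eq:min}
\min_{|u|=n}V(u)-\tfrac12\log n\Probto\infty .
\end{equation}
None of these results needs a non-lattice assumption. We use them only for Theorem \ref{Thm:explicit}.

\section{Sufficient conditions for convergence}

\begin{proof}[Proof of Theorem \ref{Thm:conv}(a)]
Fix $1<p<p'<\alpha$. We claim that there are $k\in\N$ and $b\ge1$ with
\begin{equation}\label{eq:many}
\E[\#\{|u|=k:|L(u)|\ge1/b\}]>2(2b)^p .
\end{equation}
Otherwise, a dyadic decomposition gives
\[
\E\Big[\sum_{|u|=k}|L(u)|^{p'}\Big]\le\E[W_k]+C\sum_{i\ge0}2^{i(p-p')},
\]
which is bounded in $k$. But the left-hand side equals $(\E[e^{(1-p'/\alpha)V_1}])^k$, and the base exceeds $1$ by Jensen's inequality. This proves the claim.

Choose $K\ge1$ so large that \eqref{eq:many} remains true when the expectation is restricted to the event $E$ that generation $k$ has at most $K$ members, all with $|L(u)|\le K$. Let $q(t)=\sup_n\Prob(|Z_n|>t)$. By tightness, $(1-q(t/K^2))^K\ge1/2$ for all large $t$.

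We have $Z_{n+k}=\sum_{|u|=k}L(u)[Z_n]_u$. On $E$, consider for each $u$ in generation $k$ with $|L(u)|\ge1/b$ the event that $|[Z_n]_u|>2bt$ and $|[Z_n]_{u'}|\le t/K^2$ for all other $u'$ in that generation. These events are disjoint, and each implies $|Z_{n+k}|>t$. For large $t$ and all $n$, this gives $q(t)\ge(2b)^p\,\Prob(|Z_n|>2bt)$. Thus $q(2bt)\le(2b)^{-p}q(t)$, and $q(t)\le Ct^{-p}$. Since $p<\alpha$ was arbitrary, $(Z_n)$ is bounded in $L^p$ for all $p<\alpha$, and the martingale convergence theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:conv}(b)]
Let $t\ge1$ and $y=\alpha\log t$. Define $M^{(t)}$ like $M$, keeping only the individuals $u$ with $|L(u|_k)|\le t$ for all $k\le|u|$. By Doob's inequality for $(W_n)$, the two martingales coincide outside an event of probability at most $t^{-\alpha}$. We use \eqref{eq:BDG}, the many-to-one formula, Lemma \ref{Lem:Green} and \eqref{eq:chi} to obtain
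\begin{align*}
\E\Big[\chi\Big(\sup_k|M^{(t)}_k|/t\Big)\Big]
&\le Ce^{-y}\int e^x\,\E[\chi(e^{-x/\alpha}\xi)]\,G(y,\dd x)\\
&\le Ce^{-y}\,\E\Big[|\xi|^\alpha\int_0^\infty(1+x\wedge y)e^{-c|x-\alpha\log|\xi||}\,\dd x\Big]\le Ce^{-y}\ell(y).
\end{align*}
Consequently,
\begin{equation}\label{eq:upper}
\Prob\Big(\sup_n|Z_n-1|>t\Big)\le Ct^{-\alpha}\ell(\alpha\log t),\qquad t\ge1 .
\end{equation}
So $(Z_n)$ is tight, and (a) applies.
\end{proof}

\section{Fluctuations without moment assumptions}

In this section we assume only that $(Z_n)$ converges.

\subsection{Regular variation of the limit}
Let $F(t)=\Prob(|\zeta|>t)$.

\begin{proposition}\label{Prop:RV}
We have $\E[\chi(z\zeta)]\asymp F(1/|z|)>0$ for $0<|z|\le1$. Every sequence $z_i\to0$ in $\C^*$ has a subsequence along which, for some $\nu\in\cN_1$,
\[
\frac{\E[\phi(z_i\zeta)]}{\E[\chi(z_i\zeta)]}\to\nu(\phi)\qquad\text{for all }\phi\in\cC .
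\]
In particular, locally uniformly in $\gamma\in\gr$,
\begin{equation}\label{eq:gRV}
g(z\gamma)-|\gamma|^\alpha g(z)=o(\E[\chi(z\zeta)])\qquad\text{as }z\to0 .
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: Compactness.}
Since $\Prob(V_1<0)>0$, for every $b$ some generation contains an individual $u$ with $|L(u)|>b$ with positive probability. On this event, take the first such $u$. Then $\zeta=L(u)[\zeta]_u+\zeta'$, where $[\zeta]_u$ is a copy of $\zeta$ independent of $(L(u),\zeta')$. The variable $\zeta$ is not constant, because $\E_1[\zeta]=\xi$. Taking $b$ large shows that $\zeta$ is unbounded. Taking $b=4$ shows that $F(t)\ge cF(t/2)$ for large $t$.

The measures $\nu_i=\Prob(z_i\zeta\in\cdot)/F(1/|z_i|)$ are therefore bounded on each set $\{|w|\ge r\}$, $r>0$. Along a subsequence they converge vaguely on $\C^*\cup\{\infty\}$ to a measure $\nu$, and $\nu(|w|>1)\le1\le\nu(|w|\ge1)$.

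\emph{Step 2: Invariance.}
Let $\phi\ge0$ be continuous on $\C\cup\{\infty\}$ and vanish on $\{|w|\le r\}$. Given $\varepsilon>0$, choose $r'\in(0,r)$ such that $|\phi(w+w')-\phi(w)|\le\varepsilon$ whenever $|w'|\le r'$. Recall that $\zeta=\xi+\sum_jL(j)[\zeta]_j$, and let
\[
E_{i,j}=\Big\{|z_i\xi|+\sum_{k\ne j}|z_iL(k)[\zeta]_k|\le r'\Big\}.
\]
The events $E_{i,j}\cap\{|z_iL(j)[\zeta]_j|>r\}$, $j\le N$, are disjoint. With $\phi_\varepsilon=(\phi-\varepsilon)_+$, conditional independence gives
\[
\E_1[\phi(z_i\zeta)]\ge\sum_j\Prob_1(E_{i,j})\,\E_1[\phi_\varepsilon(z_iL(j)[\zeta]_j)] .
\]
Since $N<\infty$, we have $\Prob_1(E_{i,j})\to1$ a.s. Divide by $F(1/|z_i|)$, apply Fatou's lemma and let $\varepsilon\downarrow0$. This yields $\nu(\phi)\ge\E[\sum_j\nu(\phi(L(j)\,\cdot))]$.

Lemma \ref{Lem:super} now applies to $\gamma\mapsto\nu(\phi(\gamma\,\cdot))$ and gives $\nu(\phi(\gamma\,\cdot))=|\gamma|^\alpha\nu(\phi)$. It follows that $\nu(\{\infty\})=0$ and $\nu\in\cN$. Moreover $cs^{-\alpha}\le\nu(|w|>s)\le\nu(|w|\ge s)\le Cs^{-\alpha}$, with constants depending only on $\gr$ and $\alpha$.

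\emph{Step 3: Uniform integrability.}
As $(z_i)$ was arbitrary, all limit points of $F(st)/F(t)$ as $t\to\infty$ lie in $[cs^{-\alpha},Cs^{-\alpha}]$. Fix $\varepsilon>0$ with $1<\alpha-\varepsilon<\alpha+\varepsilon<2$. Iterating the last bound with one large value of $s$ gives
\[
cs^{-\alpha-\varepsilon}\le F(st)/F(t)\le Cs^{-\alpha+\varepsilon},\qquad s,t\ge1 .
\]
Integration by parts then shows that $\E[\chi(z\zeta)]\asymp F(1/|z|)$. It also shows that the $\nu_i$-integral of $\chi$ over $\{|w|<r\}\cup\{|w|>1/r\}$ tends to $0$ as $r\downarrow0$, uniformly in $i$. Hence $\nu_i(\phi)\to\nu(\phi)$ for all $\phi\in\cC$, and it remains to divide by $\nu_i(\chi)$.

Finally, along the subsequence, $g(z_i\,\cdot)/\E[\chi(z_i\zeta)]$ converges locally uniformly to some $\Psi_\nu$, and $\Psi_\nu(\gamma)=|\gamma|^\alpha\Psi_\nu(1)$. This gives \eqref{eq:gRV}.
\end{proof}

\subsection{The quadratic variation after time $n$}
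Define
\[
Q_n=\sum_{|u|\ge n}|L(u)[\xi]_u|^2,\qquad v_n(z)=1-\E[e^{-|z|^2Q_n}],\qquad v=v_0 .
\]
By \eqref{eq:BDG} and Doob's inequality, $Q_0<\infty$ a.s., so $Q_n\downarrow0$. On $\Surv$, infinitely many $[\xi]_u$ are non-zero, so $Q_n>0$ there. Each $v_n$ is positive on $\C^*$ and increasing in $|z|$, while $v_n(z)/|z|^2$ is decreasing in $|z|$. Further,
\begin{equation}\label{eq:rec}
v_n(z)\ge v_{n+1}(z)=1-\E\Big[\prod_j\big(1-v_n(zL(j))\big)\Big].
\end{equation}

\begin{lemma}\label{Lem:small}
If $v_{n_i}(z_i)\to0$, then $v_{n_i+1}(z_i)/v_{n_i}(z_i)\to1$, and $v_{n_i}(z_i\gamma)/v_{n_i}(z_i)\to|\gamma|^\alpha$ locally uniformly in $\gamma\in\gr$. Moreover,
\begin{equation}\label{eq:compare}
v(z)\asymp\E[\chi(z\zeta)],\qquad 0<|z|\le1 .
\end{equation}
\end{lemma}
\begin{proof}
The functions $\log v_n$ are $2$-Lipschitz in $\log|z|$. Passing to a subsequence, we may assume that $v_{n_i}(z_i\,\cdot)/v_{n_i}(z_i)$ converges locally uniformly on $\C^*$ to some $\varphi$ with $\varphi(1)=1$. By \eqref{eq:rec}, the finiteness of $N$ and Fatou's lemma,
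\[
\varphi(z)\ge\limsup_{i\to\infty}\frac{v_{n_i+1}(z_iz)}{v_{n_i}(z_i)}\ge\liminf_{i\to\infty}\frac{v_{n_i+1}(z_iz)}{v_{n_i}(z_i)}\ge\E\Big[\sum_j\varphi(zL(j))\Big].
\]
Lemma \ref{Lem:super} gives $\varphi(\gamma)=|\gamma|^\alpha$ on $\gr$. So equality holds throughout at $z=1$, and the first assertion follows.

Taking $n_i=0$ and iterating, we get $v(z/s)\le Cs^{-p}v(z)$ for $|z|\le1\le s$ and some $p>1$. Since $\Prob(|z|\sqrt{Q_0}>s)\le Cv(z/s)$,
\[
v(z)\le\E[\chi(z\sqrt{Q_0})]\le Cv(z)+C\int_1^\infty v(z/s)\,\dd s\le Cv(z).
\]
By \eqref{eq:BDG}, $v(z)\asymp\E[\chi(zM^*)]$, where $M^*=\sup_k|M_k|\ge|\zeta|$. Doob's inequality and Proposition \ref{Prop:RV} give
\[
\Prob(M^*>2t)\le t^{-1}\E[|\zeta|;|\zeta|>t]\le\E[\chi(\zeta/t)]\le CF(t),\qquad t\ge1 .
\]
The bound $\Prob(M^*>2t)\le CF(t)$ is trivial for $t<1$. Hence $\E[\chi(zM^*)]\asymp\E[\chi(z\zeta)]$.
\end{proof}

The next lemma compares $v_n$ and $v_{n+1}$ also where they are not small.

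\begin{lemma}\label{Lem:stationary}
We have $\sup_{z}(v_n(z)-v_{n+1}(z))\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Let $n_i\to\infty$ and $z_i\in\C^*$. By a diagonal argument, we may assume that $\bar v_k(z)=\lim_iv_{n_i+k}(z_iz)$ exists for all $k\in\Z$ and $z\in\C^*$. We must show that $\bar v_0(1)=\bar v_1(1)$.

The $\bar v_k$ are nondecreasing in $|z|$, and they satisfy \eqref{eq:rec} by bounded convergence. Therefore
\[
\Pi_k=\prod_{|u|=k}\big(1-\bar v_{-k}(L(u))\big)\quad\text{and}\quad\Pi'_k=\prod_{|u|=k}\big(1-\bar v_{1-k}(L(u))\big)
\]
are martingales with $0\le\Pi_k\le\Pi'_k\le1$. Their means are $1-\bar v_0(1)$ and $1-\bar v_1(1)$. It suffices to show that their limits agree a.s. Put $\varepsilon_k=\max_{|u|=k}\bar v_{-k}(L(u))$, with $\max\emptyset=0$.

By Lemma \ref{Lem:small}, for every $\varepsilon>0$ there is $\varepsilon'>0$ such that $v_n(z)<\varepsilon'$ implies $v_{n+1}(z)\ge(1-\varepsilon)v_n(z)$. The $\bar v_k$ inherit this property. On the event $\{\varepsilon_k\to0\}$ we thus have $\log\Pi'_k=(1+o(1))\log\Pi_k$, and the limits agree.

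Now fix $\varepsilon\in(0,1)$ and $J\in\N$. There is $K\ge1$ such that, with some probability $c>0$, generation $K$ contains at least $J$ individuals with $|L(u)|\ge1$. Indeed, the population can first reach size $J$, and the weights can then increase along $J$ lines of descent because $\Prob(V_1<0)>0$.

Suppose that $|u|=k$ and $\bar v_{-k}(L(u))\ge\varepsilon$. Any descendant $u'$ of $u$ in generation $k+K$ with $|L(u')|\ge|L(u)|$ satisfies $\bar v_{1-k-K}(L(u'))\ge\varepsilon$, by monotonicity in the index and in the argument. Hence
\[
\Prob_k\big(\Pi'_{k+K}\le(1-\varepsilon)^J\big)\ge c\quad\text{on }\{\varepsilon_k\ge\varepsilon\}.
\]
By L\'evy's zero-one law, $\lim_k\Pi'_k\le(1-\varepsilon)^J$ a.s.\ on the event that $\varepsilon_k\ge\varepsilon$ infinitely often. Since $J$ and $\varepsilon$ are arbitrary, both limits vanish a.s.\ on $\{\varepsilon_k\not\to0\}$.
\end{proof}

Define $a_n>0$ by
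\[
v_n(a_n)=\Prob(\Surv)/2 .
\]
This is possible because $v_n$ increases continuously from $0$ to $\Prob(Q_n>0)\ge\Prob(\Surv)$. Since $Q_n\downarrow0$, we have $a_n\uparrow\infty$. Put $T_n=\sum_{|u|=n}v(a_nL(u))$.

\begin{lemma}\label{Lem:null}
The sequence $(T_n)$ is tight, and $a_n\max_{|u|=n}|L(u)|\Probto0$.
\end{lemma}
\begin{proof}
Let $\bar v$ be a pointwise limit of $v_n(a_n\,\cdot)$ along a subsequence. By Lemma \ref{Lem:stationary} and \eqref{eq:rec}, $\bar v(z)=1-\E[\prod_j(1-\bar v(zL(j)))]$. Thus $s=\bar v(0+)$ solves $s=1-\E[(1-s)^N]$. The only solutions in $[0,1]$ are $0$ and $\Prob(\Surv)$. As $s\le\bar v(1)=\Prob(\Surv)/2$, we get $s=0$. By compactness and monotonicity,
\[
\lim_{r\downarrow0}\limsup_{n\to\infty}v_n(ra_n)=0 .
\]
Hence $(a_n^2Q_n)$ is tight. So is $(T_n)$, because for $r\le1$,
\[
1-v_n(ra_n)=\E\Big[\prod_{|u|=n}\big(1-v(ra_nL(u))\big)\Big]\le\E[e^{-r^2T_n}] .
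\]

By Lemma \ref{Lem:stationary}, $\E[e^{-a_n^2Q_{n+1}}-e^{-a_n^2Q_n}]\to0$. Together with tightness, this gives $a_n^2(Q_n-Q_{n+1})\Probto0$. Let $u^*$ be the first maximizer of $|L(u)|$ in generation $n$, if that generation is non-empty. Then $Q_n-Q_{n+1}\ge|L(u^*)|^2|[\xi]_{u^*}|^2$. Given $\F_n$, the variable $[\xi]_{u^*}$ has the law of $\xi$, which is non-zero with positive probability. The second assertion follows.
\end{proof}

\subsection{A law of large numbers}
Call a measurable function $h$ on $\C^*$ \emph{admissible} if $0\le h\le v$ and $h(z\gamma)-|\gamma|^\alpha h(z)=o(v(z))$ as $z\to0$, locally uniformly in $\gamma\in\gr$. By Lemma \ref{Lem:small}, $v$ is admissible. Hence $v-h$ is admissible whenever $h$ is.

\begin{lemma}\label{Lem:LLN}
Let $h$ be admissible and $H_n=\sum_{|u|=n}h(a_nL(u))$. Every subsequence has a further subsequence along which $H_n\Probto bD$ for some constant $b\ge0$. Moreover, $T_n\Probto b_0D$ for some $b_0>0$.
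\end{lemma}
\begin{proof}
Let $H'_n=\sum_{|u|=n+1}h(a_nL(u))$, and write $T'_n$ for this sum when $h=v$. We first show that $H'_n-H_n\Probto0$.

Let $E_K$ be the event that $N\le K$ and $1/K\le|L(j)|\le K$ for all $j$. By admissibility and Lemma \ref{Lem:null},
\[
H'_n\ge\sum_{|u|=n}h(a_nL(u))\,[W_1\1_{E_K}]_u-o_\Prob(1).
\]
Given $\F_n$, the sum has mean $H_n\E[W_1;E_K]$. Its conditional variance is at most $C_KT_n\max_{|u|=n}v(a_nL(u))=o_\Prob(1)$. Since $\E[W_1;E_K]\uparrow1$ and $(H_n)$ is tight,
\begin{equation}\label{eq:onesided}
H'_n\ge H_n-o_\Prob(1).
\end{equation}

For finitely many $s_i\in[0,1]$, we have $|\prod_i(1-s_i)-e^{-\sum_is_i}|\le2\max_is_i$. By Lemma \ref{Lem:null} and $a_n\le a_{n+1}$, it follows that
\begin{equation}\label{eq:LaplaceT}
\E[e^{-T_n}]=1-v_n(a_n)+o(1),\qquad\E[e^{-T'_n}]=1-v_{n+1}(a_n)+o(1).
\end{equation}
Thus the mean of $e^{-T_n}-e^{-T'_n}$ tends to $0$ by Lemma \ref{Lem:stationary}. Its negative part tends to $0$ by \eqref{eq:onesided}. With tightness, this gives $T'_n-T_n\Probto0$. Applying \eqref{eq:onesided} to both $h$ and $v-h$ now yields $H'_n-H_n\Probto0$.

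On the other hand, decompose $H_n'$ according to the first generation. Admissibility and Lemma \ref{Lem:null}, applied in each of the finitely many subtrees, give $H'_n=\sum_j|L(j)|^\alpha[H_n]_j+o_\Prob(1)$. Combining the two relations and iterating, we get for every fixed $k$
\begin{equation}\label{eq:approxFP}
H_n=\sum_{|u|=k}|L(u)|^\alpha[H_n]_u+o_\Prob(1).
\end{equation}

Pass to a subsequence along which $H_n$ converges in law. By \eqref{eq:approxFP}, the limit solves the distributional version of \eqref{eq:D}. So it is the law of $bD$ for some $b\ge0$. Let $\phi$ be bounded and Lipschitz. Then \eqref{eq:approxFP} and \eqref{eq:D} give $\E[\phi(H_n);E]\to\E[\phi(bD);E]$ for all $E\in\F_k$ and all $k$. By approximation, this extends to all $E\in\F_\infty$. Taking for $E$ the events that $bD$ lies in a short interval, we conclude that $H_n\Probto bD$.

For $h=v$, \eqref{eq:LaplaceT} gives $\E[e^{-bD}]=1-\Prob(\Surv)/2$. This determines $b$ and shows that it is positive.
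\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Put $\Phi_n(z)=\sum_{|u|=n}g(za_nL(u))$. Fix $z\in\C^*$. By \eqref{eq:compare} and $|g|\le2$, there is $C$ such that $|g(z\,\cdot)|\le Cv$ on $\C^*$. By \eqref{eq:gRV} and \eqref{eq:compare}, the function $(Cv+\Real g(z\,\cdot))/(2C)$ is admissible. The same holds with the imaginary part.

By Lemmas \ref{Lem:null} and \ref{Lem:LLN} and a diagonal argument, every subsequence has a further subsequence along which, a.s.,
\[
a_n\max_{|u|=n}|L(u)|\to0,\qquad T_n\to b_0D,\qquad \Phi_n(z)\to b(z)D\quad(z\in\mathbb Q+\imag\mathbb Q),
\]
with deterministic numbers $b(z)$.

Fix an outcome with $D>0$ for which these limits hold. The function $\Phi_n$ is a combination of the functions $g(\,\cdot\,a_nL(u))/\E_n[\chi(a_nL(u)[\zeta]_u)]$ with positive weights. The total weight is $\asymp T_n$ by \eqref{eq:compare}. By Proposition \ref{Prop:RV}, these functions approach the compact convex set $\{\Psi_\nu:\nu\in\cN_1\}$, uniformly in $u$. So $(\Phi_n)$ has a limit point that is a positive multiple of an element of this set. Hence there is a deterministic $\nu\in\cN$ with $b(z)=\Psi_\nu(z)$ for all $z\in\mathbb Q+\imag\mathbb Q$.

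On bounded sets, $|\Phi_n(z)-\Phi_n(z')|\le C|z-z'|T_n$ for large $n$. Thus, a.s., $\Phi_n(z)\to D\Psi_\nu(z)$ for all $z\in\C$. Also $\sum_{|u|=n}|g(za_nL(u))|^2\to0$. Now \eqref{eq:cf} and L\'evy's continuity theorem give \eqref{eq:main}.

Let $\gr=\C^*$. Then every limit measure is $b\nu^\circ$ with $b>0$. All limit points of $\E[\cos\Real(a_n(Z-Z_n))]$ therefore lie in $(1-\Prob(\Surv),1)$. For large $n$, there is thus a unique $b_n>0$ such that this expectation equals $\E[\exp(-b_n\Psi_{\nu^\circ}(1)D)]$. Along a subsequence with limit measure $b\nu^\circ$, we have $b_n\to b$. Hence \eqref{eq:main} holds along the whole sequence with the norming $a_nb_n^{-1/\alpha}$ and $\nu=\nu^\circ$.
\end{proof}

\section{Sharp conditions and explicit norming}\label{sec:explicit}

Throughout this section we assume \eqref{A}. Put
\[
\tilde W_1=\sum_jV(j)_+e^{-V(j)},\qquad Y=1+W_1+\sum_j|L(j)| .
\]
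Then $\E[Y]<\infty$, $|\xi|\le Y$ and $\delta\tilde W_1\le Y$. For $y\ge0$ and $\varepsilon\in(0,1]$, let
\begin{equation}\label{eq:k}
B_y=W_1+\frac{\tilde W_1}{1+y},\qquad k_\varepsilon(y)=\E\big[B_y\,(1\wedge\varepsilon e^{-y/2}Y)\big].
\end{equation}
The function $k_\varepsilon$ is nonincreasing. By Lemma \ref{Lem:moments}, the sum $\sum_{i\ge0}(1+i)k_\varepsilon(i)$ is finite and tends to $0$ as $\varepsilon\downarrow0$.

\subsection{The number of particles at a given level}
Take $K$ from Lemma \ref{Lem:Green}. For $x\ge0$ and $y\in\R$, let $N_x(y)$ be the number of $u\in\Gen$ such that $y+V(u)\in[x,x+K)$ and $y+V(u|_k)\ge0$ for all $0\le k\le|u|$.

\begin{lemma}\label{Lem:occupation}
There is $c>0$ such that $\E[1\wedge e^{-x}N_x(y)]\ge ce^{-y}$ for all $x,y\ge0$.
\end{lemma}
\begin{proof}
Fix $x$. No constant below depends on it. Let $I=[x,x+K)$, $b(y)=1+x\wedge y$ and
\[
p(y)=1-\E[\exp(-\varepsilon e^{-x}N_x(y))].
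\]
Then $p(y)=0$ for $y<0$. For $y\ge0$, the many-to-one formula and Lemma \ref{Lem:Green} give
\[
p(y)\le\varepsilon e^{-x-y}\int_Ie^s\,G(y,\dd s)\le C\varepsilon e^{-y}b(y).
\]
In particular $p\le1/2$ if $\varepsilon$ is small.

Let $y\ge0$, $P=\prod_j(1-p(y+V(j)))$ and $\Sigma=\sum_jp(y+V(j))$. The branching property gives $1-p(y)=\exp(-\varepsilon e^{-x}\1_I(y))\E[P]$. Hence $\E[P]\ge1/2$ and
\[
p(y)\ge\E[1-P]+\tfrac14\varepsilon e^{-x}\1_I(y)\ge\E[\Sigma]-\E[\Sigma(1\wedge\Sigma)]+\tfrac14\varepsilon e^{-x}\1_I(y).
\]
Since $b(y+s)\le b(y)(1+s_+/(1+y))$, we have $\Sigma\le C\varepsilon e^{-y}b(y)B_y\le C\varepsilon e^{-y/2}Y$. So $f(y)=e^yp(y)/\varepsilon$ satisfies
\[
f(y)\ge\E[f(y+V_1)]+\tfrac14\1_I(y)-Cb(y)k_\varepsilon(y),\qquad y\ge0 .
\]
Iterate this inequality and use $f\ge0$. By Lemma \ref{Lem:Green} and the bound $(1+y\wedge s)b(s)\le b(y)(1+s)$, we obtain
\[
f(y)\ge\tfrac14G(y,I)-C\int b(s)k_\varepsilon(s)\,G(y,\dd s)\ge b(y)\Big(c-C\sum_{i\ge0}(1+i)k_\varepsilon(i)\Big).
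\]
Fix $\varepsilon$ so small that the last factor is positive. The claim follows because $p(y)\le\E[1\wedge e^{-x}N_x(y)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:conv}(c)]
If $(Z_n)$ converges, then $Q_0<\infty$. So $|L(u)[\xi]_u|>1$ for only finitely many $u$. Let $p_i=\Prob(|\xi|^\alpha>e^{(i+1)K})$. The conditional Borel--Cantelli lemma for the filtration $(\cH_k)$ gives $\sum_{i\ge0}N_{iK}(0)p_i<\infty$ a.s.

We finish with the argument of Jeulin's lemma. By Lemma \ref{Lem:occupation}, $\Prob(N_{iK}(0)\ge ce^{iK})\ge c$ for all $i$. Choose $C$ so that the event $E=\{\sum_iN_{iK}(0)p_i\le C\}$ has probability at least $1-c/2$. Then
\[
C\ge\sum_ip_i\,\E[N_{iK}(0);E]\ge\frac{c^2}2\sum_ie^{iK}p_i .
\]
Hence $\E[|\xi|^\alpha]<\infty$.
\end{proof}

\subsection{The tail behavior of $Z$}
From now on, $\E[|\xi|^\alpha]<\infty$. By \eqref{eq:upper} and Proposition \ref{Prop:RV},
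\begin{equation}\label{eq:gbound}
\E[\chi(z\zeta)]\le C|z|^\alpha\ell(x(z))\ \text{ for }|z|\le1,\qquad|g(z)|\le C|z|^\alpha\ell(x(z))\ \text{ for }z\in\C^* .
\end{equation}
Concavity and $\ell(y)\le C(1+y_+)$ give
\begin{equation}\label{eq:ell}
\ell(y+s)\le C\ell(y)\Big(1+\frac{s_+}{1+y}\Big),\qquad y\ge0,\ s\in\R .
\end{equation}

\begin{lemma}\label{Lem:remainder}
Define $r$ by $g(z)=\E[\sum_jg(zL(j))]+\E[\kappa(z\xi)]+r(z)$. Then $|r(z)|\le C|z|^\alpha\ell(x(z))k_1(x(z))$ for $0<|z|\le1$.
\end{lemma}
\begin{proof}
Write $g_j=g(zL(j))$, $P=\prod_j(1-g_j)$ and $\Sigma=\sum_j|g_j|$. We have $1-g(z)=\E[e^{\imag\Real(z\xi)}P]$ and $\E[\xi]=0$. Hence
\[
r(z)=\E\Big[1-P-\sum_jg_j\Big]+\E\big[(e^{\imag\Real(z\xi)}-1)(1-P)\big].
\]
Now $1-P=\sum_jg_j\prod_{i<j}(1-g_i)$ and $|1-g_i|\le1$. This gives $|1-P|\le\Sigma$ and $|1-P-\sum_jg_j|\le\Sigma(2\wedge\Sigma)$. Therefore
\[
|r(z)|\le4\E\big[\Sigma\,(1\wedge(\Sigma+|z\xi|))\big].
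\]
With $x=x(z)$, \eqref{eq:gbound} and \eqref{eq:ell} give $\Sigma\le Ce^{-x}\ell(x)B_x$. Since $\alpha<2$, we also have $\Sigma+|z\xi|\le Ce^{-x/2}Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:tail}]
\emph{Step 1: A Poisson equation.}
Fix $z\in\C^*$, on which the constants may depend. For $\gamma\in\gr$, abbreviate $x=x(\gamma)$ and put
\[
f(\gamma)=|\gamma|^{-\alpha}g(z\gamma),\quad h_1(\gamma)=|\gamma|^{-\alpha}\E[\kappa(z\gamma\xi)],\quad h_2(\gamma)=|\gamma|^{-\alpha}r(z\gamma).
\]
With $h=h_1+h_2$, we have $f(\gamma)-\E[f(\gamma R_1)]=h(\gamma)$.

Since $|\kappa(w)|\le2|w|$ and $\E[e^{\delta V_1}]<\infty$, each of $|f|$, $|h_1|$ and $|h_2|$ is at most $Ce^{\delta x}$. By \eqref{eq:gbound}, $|f|\le C\ell(x)$. The function $h_1$ is $\varrho$-integrable by \eqref{eq:chi}, and $h_2$ is $\varrho$-integrable by Lemma \ref{Lem:remainder}.

Let $\Gamma(s)=\E[(V_1-s)_+]-(-s)_+$. This equals $\E[(V_1-s)_+]$ for $s\ge0$ and $\E[(s-V_1)_+]$ for $s\le0$. So $\Gamma\ge0$, $\Gamma(s)\le Ce^{-\delta s}$ and $\int\Gamma(s)\,\dd s=\sigma^2/2$. We also have $\int\Gamma(x)\,\dd\varrho=\sigma^2/2$. In the lattice case this holds because $\Gamma$ is linear between consecutive points of $x(\gr)$.

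Let $\gamma_0\in\gr$ and $y=x(\gamma_0)>0$. Multiply the Poisson equation by $(y-x)_+$ and integrate. The bounds above justify Fubini's theorem, and the invariance of $\varrho$ gives
\begin{equation}\label{eq:identity}
\int f(\gamma_0\gamma)\Gamma(x)\,\varrho(\dd\gamma)=-\int h(\gamma)(y-x)_+\,\varrho(\dd\gamma).
\end{equation}
Let $\gamma_0\to0$. We have $|f(\gamma_0\gamma)|\le C\ell(y)(1+x_+)$. By \eqref{eq:gRV} and \eqref{eq:gbound}, $f(\gamma_0\gamma)-f(\gamma_0)=o(\ell(y))$ for each $\gamma$. By dominated convergence, the left-hand side of \eqref{eq:identity} equals $\frac{\sigma^2}2f(\gamma_0)+o(\ell(y))$, which is $o(y)$. Dividing \eqref{eq:identity} by $y$ therefore shows that $\int h\,\dd\varrho=0$. As $-(y-x)_+=x\wedge y-y$, we arrive at
\begin{equation}\label{eq:f}
f(\gamma_0)=\frac2{\sigma^2}\int h(\gamma)\,(x\wedge y)\,\varrho(\dd\gamma)+o(\ell(y)).
\end{equation}

\emph{Step 2: The case in which \eqref{L} holds.}
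Here $\ell$ is bounded, and $\int|hx|\,\dd\varrho<\infty$ by \eqref{eq:chi} and Lemma \ref{Lem:remainder}. So $f(\gamma_0)$ converges, for each $z$. By Proposition \ref{Prop:RV} and \eqref{eq:gbound}, the measures $|\gamma_0|^{-\alpha}\Prob(\gamma_0\zeta\in\cdot)$ have limit points against $\cC$ along every sequence $\gamma_0\to0$, and these lie in $\cN\cup\{0\}$. All limit points have the same exponent $\Psi_\nu$. They coincide by uniqueness in the L\'evy--Khintchine formula.

It remains to show that $\nu\ne0$. By Lemma \ref{Lem:occupation} with $x=0$, some $u$ satisfies $V(u)<K-y$ with probability at least $ce^{-y}$. For the first such $u$ in the breadth-first order, $[\xi]_u$ has the law of $\xi$. Hence $\Prob(\sqrt{Q_0}\ge ce^{y/\alpha})\ge ce^{-y}$, and so $v(w)\ge c|w|^\alpha$ for $|w|\le1$. By \eqref{eq:compare}, $\nu(\chi)>0$.

\emph{Step 3: The case in which \eqref{L} fails.}
Here $\ell(y)\to\infty$. For $s,y\ge0$, monotonicity and concavity give $\ell(s)(s\wedge y)\le s\,\ell(y)$. By Lemma \ref{Lem:remainder} and dominated convergence,
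\[
\int h_2(\gamma)(x\wedge y)\,\varrho(\dd\gamma)=o(\ell(y)).
\]
Next, $|x\wedge y-\Xi\wedge y|\le|x-\alpha\log|\xi||+\alpha\log_+(1/|\xi|)$. By \eqref{eq:chi},
\[
\int h_1(\gamma)(x\wedge y)\,\varrho(\dd\gamma)=\E\Big[(\Xi\wedge y)\int|\gamma|^{-\alpha}\kappa(z\gamma\xi)\,\varrho(\dd\gamma)\Big]+O(1).
\]
So \eqref{eq:f} becomes $|\gamma_0|^{-\alpha}g(z\gamma_0)=\Psi_{\nu_y}(z)+o(\ell(y))$.

Since $\nu^{[w]}(\chi)\asymp|w|^\alpha$, we have $\nu_y(\chi)\asymp\ell(y)-1$. Along a subsequence of any sequence $\gamma_0\to0$, the measures $\nu_y/\ell(y)$ converge against $\cC$ to an element of $\cN$. Along a further subsequence, $|\gamma_0|^{-\alpha}\Prob(\gamma_0\zeta\in\cdot)/\ell(y)$ converges to an element of $\cN\cup\{0\}$. The two limits have the same exponent, so they are equal. This proves (b).

In both cases, the estimate for $\Prob(|Z|>t)$ follows from the choice $\phi=\chi$ and Proposition \ref{Prop:RV}.
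\end{proof}

\subsection{Martingale fluctuations}

\begin{proof}[Proof of Theorem \ref{Thm:explicit}]
Put $\tilde\nu_y=\nu$ if \eqref{L} holds, and $\tilde\nu_y=\nu_y$ otherwise. For $t\ge0$,
\[
\frac{c_*}{\sqrt n}\,\E[t\wedge\sigma\sqrt n\,\mathcal R]=\sqrt{\frac2\pi}\int_0^{t/(\sigma\sqrt n)}e^{-r^2/2}\,\dd r=\erf\Big(\frac t{\sigma\sqrt{2n}}\Big).
\]
So in both cases $\mu_n=c_*n^{-1/2}\E[\tilde\nu_{\sigma\sqrt n\mathcal R}]$. Concavity gives $(s\wedge1)\ell(y)\le\ell(sy)\le(s\vee1)\ell(y)$. Hence $\mu_n(\chi)\asymp\ell(\sqrt n)/\sqrt n$, which is the first assertion.

Fix $z$, and define
\[
\pi_n=\sqrt n\sum_{|u|=n}e^{-V(u)}\delta_{V(u)/\sqrt n},\qquad\phi_n(s)=\frac{\Psi_{\tilde\nu_{s\sqrt n}}(z)}{\ell(\sqrt n)}\quad(s\ge0).
\]
We have $|\phi_n(s)|\le C(1+s)$ and $|\Psi_{\tilde\nu_y}(z)-\Psi_{\tilde\nu_{y'}}(z)|\le C|\ell(y)-\ell(y')|$. By concavity of $\ell$, the $\phi_n$ are uniformly Lipschitz on $[\varepsilon,\infty)$ for each $\varepsilon>0$.

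Since $c\le|a_n|^\alpha\le C\sqrt n$, we have $s_n:=x(a_n)/\sqrt n\to0$. By \eqref{eq:min}, $\max_{|u|=n}|a_nL(u)|\Probto0$. Put $b_n=|a_n|^\alpha\ell(\sqrt n)/\sqrt n\asymp1$. Theorem \ref{Thm:tail}, applied with $\gamma=a_nL(u)$, shows that with probability tending to one
\begin{equation}\label{eq:sum}
\sum_{|u|=n}g(za_nL(u))=b_n\int\phi_n(s+s_n)\,\pi_n(\dd s)+o_\Prob(1)\int(1+|s|)\,\pi_n(\dd s).
\end{equation}

Let $\pi_\infty=c_*D_\infty\Law(\sigma\mathcal R)$. By \eqref{eq:meander} and \eqref{eq:min}, every subsequence has a further subsequence along which, a.s., $\pi_n\to\pi_\infty$ weakly and $\pi_n$ is eventually carried by $(0,\infty)$. The first moments converge as well. Indeed, $\int s\,\pi_n(\dd s)$ is the derivative martingale, and $c_*\sigma\E[\mathcal R]=1$.

Thus $1+s$ is uniformly integrable with respect to $(\pi_n)$, and $\pi_\infty(\{0\})=0$. The bounds on $\phi_n$ and the Arzel\`a--Ascoli theorem give
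\[
\int\phi_n(s+s_n)\,\pi_n(\dd s)-\int\phi_n\,\dd\pi_\infty\to0 .
\]
So \eqref{eq:sum} equals $|a_n|^\alpha D_\infty\Psi_{\mu_n}(z)+o_\Prob(1)$. In the same way, \eqref{eq:gbound} shows that $\sum_{|u|=n}|g(za_nL(u))|$ is tight. Its largest term tends to $0$ in probability. Now \eqref{eq:explicit} follows from \eqref{eq:cf}.

Finally, \eqref{eq:explicit} and the compactness of $\cN_1$ show that $a_n(Z-Z_n)$ is tight and that none of its limit laws is $\delta_0$. Therefore $n^{1/(2\alpha)}(Z-Z_n)$ is tight if and only if $\ell$ is bounded.
\end{proof}

\appendix

\section{Auxiliary results}

\subsection{The Green measure}
The following estimates are standard. We include the proof for completeness.

\begin{lemma}\label{Lem:Green}
We have $G(y,[x,x+1])\le C(1+x\wedge y)$ for all $x,y\ge0$. If $\sigma^2<\infty$, there are $K,c>0$ such that $G(y,[x,x+K))\ge c(1+x\wedge y)$ for all $x,y\ge0$.
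\end{lemma}
\begin{proof}
Let $U^+$ be the renewal measure of the weak ascending ladder heights of $(V_n)$. Let $U^-$ be that of the absolute values of the strict descending ladder heights. Both include the atom at $0$. Splitting a path at the first time it attains its minimum and using duality \cite[Chapter XII]{Fel}, we get
\[
G(y,B)=\int_{[0,y]}U^+(B-(y-a))\,U^-(\dd a).
\]
Both renewal measures are bounded on unit intervals. For $B=[x,x+1]$, only $a\in[(y-x-1)_+,y]$ contributes. This gives the upper bound.

If $\sigma^2<\infty$, both ladder heights have finite mean \cite[Section XVIII.5]{Fel}. By the renewal theorem, there is $K_0$ such that $U^\pm([a,a+K_0])\ge c$ for all $a\ge0$. Take $K=3K_0$ and $B=[x,x+K)$. The integrand is then at least $c$ for $a\in[(y-x-K_0)_+,y]$. This interval has $U^-$-measure at least $c(1+x\wedge y)$.
\end{proof}

\subsection{Logarithmic moments}

\begin{lemma}\label{Lem:moments}
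Assume \eqref{A}, and use the notation of Section \ref{sec:explicit}. Then $\sigma^2<\infty$ and $\E[\tilde W_1\log_+\tilde W_1]<\infty$. The sum $\sum_{i\ge0}(1+i)k_\varepsilon(i)$ is finite and tends to $0$ as $\varepsilon\downarrow0$.
\end{lemma}
\begin{proof}
We have $\sum_je^{-V(j)}(-V(j))_+^2\le W_1\log_+^2W_1$ and $\E[e^{\delta V_1}]<\infty$. Hence $\sigma^2<\infty$.

Let $A=(1+W_1)\log^2(e+Y)$. If $Y\le(1+W_1)^2$, then $A\le C(1+W_1)\log^2(e+W_1)$. Otherwise $A\le CY$. So $\E[A]<\infty$.

On $\{W_1>0\}$, Jensen's inequality with the weights $e^{-V(j)}/W_1$ gives
\[
\delta\tilde W_1\le W_1\log\Big(\sum_j\frac{e^{-V(j)}}{W_1}e^{\delta V(j)_+}\Big)\le W_1\log\Big(1+\frac Y{W_1}\Big)\le(1+W_1)\log(1+Y).
\]
Thus $\tilde W_1\log(e+Y)\le CA$. Since $\delta\tilde W_1\le Y$, we get $\E[\tilde W_1\log_+\tilde W_1]<\infty$. Finally, by \eqref{eq:k},
\[
\sum_{i\ge0}(1+i)k_1(i)\le C\,\E[W_1\log^2(e+Y)+\tilde W_1\log(e+Y)]\le C\,\E[A].
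\]
The last assertion follows by dominated convergence.
\end{proof}

\end{document}
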